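# Fully Automatic Geometry Design: One Sign Method for Every Sign-Symmetric Nonlinear Preconditioner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual preconditioned gradient descent (DPGD) converges linearly at a rate set by the condition number $\kappa$ of the objective relative to a nonlinear preconditioning function $\phi$, but $\phi$ must be designed in advance. We prove that this design step can be removed for all sign-symmetric geometries, at a price polynomial in $\kappa$. One linesearch-free method never sees $\phi$ and reads only the signs of the partial derivatives. It reaches accuracy $\varepsilon$ in $\tilde O(\kappa^6)$ iterations for every differentiable convex $\phi$ that is invariant under coordinate sign changes. The bound improves to $\tilde O(\kappa^2)$ under a concavity condition satisfied by the standard radial, separable and blockwise preconditioners. The dimension, the scaling of the coordinates and $1/\varepsilon$ enter only through logarithms.

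## 1 Introduction

Let $f:\mathbb R^d\to\mathbb R$ be convex and differentiable, with minimum value $f_\star$. Given a convex function $\phi$, DPGD (Maddison et al., 2021) iterates
$$x_{k+1}=x_k-L^{-1}\nabla\phi(\nabla f(x_k)).$$
When $f$ and $\phi$ are strictly convex and have dual condition number $\kappa$ (Definition 2), each step contracts the objective gap by $1-1/\kappa$. The difficulty is to find a $\phi$ for which $\kappa$ is small.

Iwade, Takahashi and Takeda (2026) dispense with the constant $L$ and give a recipe for radial $\phi$. The user must still choose a growth model, a curvature direction and an interpolation parameter. Their conclusion proposes automatic selection, and extensions to coordinatewise and blockwise geometries, as future work.

These extensions change the nature of the problem. A radial preconditioner only rescales the gradient, whereas the others also turn it. Even for diagonal quadratic $\phi$, multidimensional backtracking (Kunstner et al., 2023) loses a factor $\sqrt d$ and may spend order $d$ steps on its search. Nonlinear preconditioners form an infinite-dimensional family, so a search over parameters is not available. We therefore ask:

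> *Can one method compete with the best coordinate-aligned nonlinear preconditioner, without being told what it is and without a polynomial loss in the dimension?*

**Table 1.** Oracle calls for accuracy $\varepsilon$. Here $\Delta$ is the initial gap and $\ell$ is the logarithmic factor in Corollary 4.

| Method | Geometry $\phi$ | $\phi$ supplied | Oracle calls |
|---|---|---|---|
| DPGD | general | yes | $\kappa\log(\Delta/\varepsilon)$ |
| Adaptive DPGD | locally strongly convex | yes | linear rate from local constants |
| Multidimensional backtracking | diagonal quadratic | no | $\sqrt d\,\kappa\log(\Delta/\varepsilon)+\tilde O(d)$ |
| **Algorithm 1** | any sign-symmetric | no | $\kappa^6\ell^2\log(\Delta/\varepsilon)$ |
| **Algorithm 1** | sign-symmetric, $q$-concave | no | $C_q\,\kappa^2\ell\log(\Delta/\varepsilon)$ |

**Contributions.** The answer is yes.

- **A method with no preconditioner as input.** Algorithm 1 stores two vectors and uses one vector of gradient signs per iteration. It needs no function values or gradient magnitudes.
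- **Convergence analysis.** Theorem 3 bounds every iterate in terms of any sign-symmetric $\phi$, and hence the best one. It requires no separability, growth restriction or finite parametrization of $\phi$. A standard restart scheme removes the three scalar parameters.
- **Fully automatic design.** The $\kappa^2$ bound covers all the preconditioner families of Iwade et al. It also covers their sums over unknown blocks, with different growth rates and unknown coordinate scales.

**Relation to prior work.** Work on *learning* a preconditioner has concentrated on linear maps. Besides Kunstner et al., Gao et al. (2024) match the best linear scaling asymptotically by online learning, and Jambulapati et al. (2023) compute near-optimal diagonal scalings of a given matrix. Adaptation to a finite family of norms is studied in arXiv:2612.12891. The nonlinear methods of Oikonomidis et al. (2025) and Xu and Chen (2026) take the geometry as input.

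The update borrows from several known methods. Multiplicatively adapted sign steps go back to Rprop (Riedmiller and Braun, 1993); see also Bernstein et al. (2020). Scaling steps by past displacement appears in AdaDelta (Zeiler, 2012) and DoG (Ivgi et al., 2023). Grams (Cao et al., 2024) combines gradient signs with momentum magnitudes. The linear rates for sign descent of Karimi et al. (2016) and Leplat et al. (2025) use gradient magnitudes and known smoothness weights. We know of no earlier guarantee against an unknown nonlinear preconditioner of the present generality.

## 2 Preliminaries

Write $D_f(x,z)=f(x)-f(z)-\langle\nabla f(z),x-z\rangle$ and $[a]_+=\max\{a,0\}$. Absolute values, powers, signs and the product $\odot$ act coordinatewise, with $\operatorname{sign}0=0$.

**Definition 1.** A convex $\phi\in C^1(\mathbb R^d)$ is *sign-symmetric* if $\phi(y)=\phi(|y|)$ for all $y$. For $q\ge2$, it is *$q$-concave* if, in addition, $u\mapsto\phi(u^{1/q})$ is concave on $[0,\infty)^d$.

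**Definition 2** (Maddison et al., 2021). The pair $(f,\phi)$ has *dual condition number* $\kappa=L/\mu$, where $0<\mu\le L$, if for all $x,z$,
$$\mu D_f(z,x)\le D_\phi(\nabla f(x),\nabla f(z))\le L D_f(z,x).$$

Replacing $\phi$ by $\phi/L$, we use this condition in the form
$$D_\phi(\nabla f(x),\nabla f(z))\le D_f(z,x)\le\kappa D_\phi(\nabla f(x),\nabla f(z)).\tag{1}$$

## 3 The Algorithm

**Assumption 1.** The function $f\in C^1(\mathbb R^d)$ is convex and level bounded, and (1) holds for some sign-symmetric $\phi$.

> **Algorithm 1.** Input: $x_0\in\mathbb R^d$, $\eta>0$, $\rho>0$ and an integer $n\ge2$. Set $m_0=0$. For $k=0,1,\dots$,
> $$r_k=\sqrt{\rho^2+m_k^2},\qquad x_{k+1}=x_k-\eta\,r_k\odot\operatorname{sign}\nabla f(x_k),$$
> $$m_{k+1}=(1-1/n)\,m_k+(x_{k+1}-x_k).$$

Put $x_t=x_0$ for $t<0$. By induction,
$$m_k=x_k-\bar x_k,\qquad \bar x_k=\sum_{j\ge1}\omega_jx_{k-j},\qquad \omega_j=\tfrac1n\left(1-\tfrac1n\right)^{j-1}.\tag{2}$$
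Each coordinate thus moves by a small fraction of its distance from its own running average. The update is a DPGD step for the weighted $\ell_1$ norm $\sum_i r_{k,i}|y_i|$, with weights learned from the trajectory.

## 4 Convergence Analysis

Complete proofs are in Appendices A–D.

### 4.1 Reflection inequalities

For points $z,z'$, write
$$y=\nabla f(z),\quad v=|\nabla\phi(y)|,\quad h=z'-z,\quad W(z')=\{i:\ y_i\,\partial_if(z')\le0\}.$$
The vector $v$ lists the coordinatewise lengths of the DPGD step that we cannot compute. Reflecting coordinates of $y$ leaves $\phi(y)$ unchanged, and this lets us control $v$ through signs.

**Lemma 1.** Under Assumption 1,
$$f(z)-f_\star\le\kappa\langle|y|,v\rangle,\tag{3}$$
$$f(z')-f(z)\ge\sum_i\max\{y_ih_i,\ -y_ih_i-2\kappa|y_i|v_i\},\tag{4}$$
$$\sum_{i\in W(z')}\big[\,|y_i|v_i+y_ih_i\,\big]_+\le\frac\kappa2D_f(z',z).\tag{5}$$
If $\phi$ is $q$-concave, then also
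$$\frac1q\sum_{i\in W(z')}|y_i|v_i\le D_f(z',z),\tag{6}$$
$$\sum_i|y_i|\big[\,6|h_i|-7^q\kappa v_i/q\,\big]_+\le D_f(z',z).\tag{7}$$

Inequalities (4) and (7) say that displacements much longer than $\kappa v_i$ are costly. Inequalities (5) and (6) say that changing the sign of a partial derivative is costly when $|y_i|v_i$ is large.

### 4.2 Forced sign changes

A coordinate whose partial derivative mostly keeps one sign accelerates exponentially. Bounded iterates therefore force frequent sign changes in *every* coordinate, however small its derivative.

**Lemma 2.** Let $R>0$, $\Lambda=1+\operatorname{arsinh}(R/\rho)$, $\eta\le1/49$ and $n\eta\ge20\Lambda$. Suppose $T\ge n$ and $\|m_t\|_\infty\le R$ for $0\le t<T$. Fix $i$ and $\sigma\in\{\pm1\}$, and call step $t$ *contrary* if $\sigma\,\partial_if(x_t)\le0$. Among the steps $T-n\le t<T$:

(a) at least $n/4$ are contrary;

(b) at least $1/(4\eta)$ are contrary and satisfy $\sigma(x_t-x_T)_i\ge-5r_{T,i}$.

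### 4.3 Main result

Let $\Delta=f(x_0)-f_\star>0$ and $\mathcal S=\{x:f(x)-f_\star\le4\Delta\}$. Let $R$ be the $\ell_\infty$ diameter of $\mathcal S$, and let $G=\max_{\mathcal S}\|\nabla f\|_1$. Convexity gives $\Delta\le GR$.

**Theorem 3.** Let Assumption 1 hold and let $0<\varepsilon\le\Delta$. Suppose that one of the following holds:

(i) $\eta\le10^{-6}\kappa^{-4}$, in which case set $\gamma=1/(200\kappa^2n\eta)$;

(ii) $\phi$ is $q$-concave and $\eta\le7^{-q}\kappa^{-1}$, in which case set $\gamma=1/(200q\kappa)$.

If $\rho\le\gamma\varepsilon/G$ and $n\eta\ge20\,(1+\operatorname{arsinh}(R/\rho))$, then Algorithm 1 satisfies
$$f(x_k)-f_\star\le2\Delta\,(1-\gamma/n)^k+\varepsilon\qquad\text{for all }k\ge0.\tag{8}$$

*Proof sketch.* We use a first-crossing argument, as for delay inequalities (Halanay, 1966). Let $z=x_T$ be the first iterate violating (8). No recent iterate has a much larger value than $z$. The reflection inequalities then show that $\langle|y|,r_T\rangle$ is small, since otherwise the recent steps would have decreased $f$ substantially. By (2), the recent iterates are therefore close to $z$ in average Bregman divergence. Lemma 2 says that every partial derivative nevertheless changed sign often. This forces $\langle|y|,v\rangle$ to be small, which contradicts (3). ∎

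**Corollary 4.** Let $\ell=\log(e\kappa GR/\varepsilon)$.

(a) With suitable $\eta,\rho,n$, Algorithm 1 achieves $f(x_k)-f_\star\le2\varepsilon$ for all $k\ge K$, where
$$K=O\big(\kappa^6\ell^2\log(2\Delta/\varepsilon)\big).$$
If $\phi$ is $q$-concave, one can take $K=O_q\big(\kappa^2\ell\log(2\Delta/\varepsilon)\big)$.

(b) A single method whose only input is $x_0$ finds such a point with $O(K\log^2K)$ sign and function-value queries. Here $\ell$ is replaced by $\log(e+R)+\log(e+\kappa G/\varepsilon)$.

## 5 Fully Automatic Design of Preconditioners

Part (i) of Theorem 3 covers every sign-symmetric geometry. We now identify a large class covered by part (ii).

Iwade et al. define $\psi_{a,b}(t)=(1+t^b)^{a/b}$ for $b>0$. Their radial profiles are given by $\nu_{\rm N}'(t)=\int_0^t\psi_{a,b}$ and, for $a\ge-1$, by $\nu_{\rm T}'(t)=t\,\psi_{a,b}(t)$. These include the preconditioners of normalized, hyperbolic, $p$-norm and memoryless AdaGrad-type descent.

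**Proposition 5.** Let
$$\phi(y)=\sum_{j=1}^J\nu_j(\|A_jy\|_{s_j}),$$
where each $A_j$ is diagonal, possibly singular, and $1<s_j\le q$. Suppose each $\nu_j$ is convex and $C^1$ on $[0,\infty)$, with $\nu_j'(0)=0$ and $\nu_j'(t)/t^{q-1}$ nonincreasing. Then $\phi$ is $q$-concave. The profiles $\nu_{\rm N}$ and $\nu_{\rm T}$ meet these conditions for every $q\ge2+[a]_+$.

The blocks may overlap, and the method is told neither the blocks, the profiles nor the weights.

**Example.** Give coordinate $i$ a normal profile $\nu_i$ with $a_i\in[-1,0]$ and $b_i\ge1$. Its conjugate $\nu_i^*$ can grow like any power $p\ge2$, or exponentially. Let
$$f(x)=\sum_i\nu_i^*(x_i-c_i)+\Psi(x),$$
where $\Psi\in C^2$ is convex, $\|\nabla\Psi\|_\infty\le1$ and $\nabla^2\Psi\preceq\beta I$. Then $\kappa\le4+2\beta$ for a $2$-concave $\phi$, and this remains true after any diagonal change of variables (Appendix D). For fixed $\beta$, Algorithm 1 needs $O(\ell^2)$ iterations despite the unknown growth rates, unknown scales and dense coupling.

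**Local constants.** Suppose $\nabla f$ is onto. The proof then uses (1) only at points whose gradient norm is at most seven times its maximum on $\mathcal S+[-R,R]^d$. Thus $\kappa$ may be computed on that set. This is the relevant version when $\nabla\phi$ is bounded, as for normalized gradient descent.

**Monotone transformations.** The iterates do not change if $f$ is replaced by $\Theta\circ f$ with $\Theta'>0$. The method therefore also minimizes these objectives, which may be nonconvex.

**Evenness is not enough.** A positive definite quadratic with Hessian $A$ has $\kappa=1$ for the even function $\frac12\langle y,A^{-1}y\rangle$. Yet every deterministic first-order method needs $\Omega(d)$ gradients on some such quadratic, with the ordinary condition number and $\Delta/\varepsilon$ both polynomial in $d$ (Nemirovski, 1992). In that setting $\ell=O(\log d)$. Sign symmetry therefore cannot be weakened to $\phi(-y)=\phi(y)$.

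## 6 Conclusion

The existence of a well-conditioned sign-symmetric preconditioner is enough for fast convergence, even when that preconditioner is unknown. Up to logarithms, the price is at most a sixth power of $\kappa$ in general and a square for the usual families.

We do not show that these exponents are optimal, and DPGD retains the better bound when $\phi$ is known. The constants are not optimized and we report no experiments. The best exponent, and an analogue for weakly convex objectives, remain open.

## Appendix A. Proof of Lemma 1

As a function of one coordinate, $\phi$ is even and convex. Hence $y_i\partial_i\phi(y)=|y_i|v_i$, and $\partial_i\phi(y)=0$ when $y_i=0$. Also $\phi(0)\le\phi(y)$. Write $y'=\nabla f(z')$ and $W=W(z')$. It follows that
$$y_i\,\partial_i\phi(y')\le0\qquad(i\in W).\tag{9}$$

**Proof of (3).** Let $x_\star$ be a minimizer. By (1),
$$f(z)-f_\star=D_f(z,x_\star)\le\kappa D_\phi(0,y)\le\kappa\langle|y|,v\rangle.$$

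**The map $\nabla f$ is onto.** Given $\tilde y$ and $t>0$, let $z_t$ minimize $f-\langle\tilde y,\cdot\rangle+\frac t2\|\cdot-x_\star\|_2^2$. Then $\nabla f(z_t)=\tilde y-t(z_t-x_\star)$. Since $\langle\nabla f(z_t),z_t-x_\star\rangle\ge0$, we get $t\|z_t-x_\star\|_2\le\|\tilde y\|_2$. Thus $\nabla f(z_t)$ is bounded. By (3) and level boundedness, so is $z_t$. Any cluster point as $t\to0$ has gradient $\tilde y$.

For any $\tilde y=\nabla f(\tilde z)$, the three-point identity reads
$$D_f(z',\tilde z)=D_f(z,\tilde z)+D_f(z',z)-\langle\tilde y-y,h\rangle.\tag{10}$$
Its left side is nonnegative, so (1) gives
$$D_f(z',z)\ge\langle\tilde y-y,h\rangle-\kappa D_\phi(\tilde y,y).\tag{11}$$

**Proof of (4).** Obtain $\tilde y$ from $y$ by reversing the signs on a set $U$. Since $\phi(\tilde y)=\phi(y)$,
$$D_\phi(\tilde y,y)=2\sum_{i\in U}|y_i|v_i.$$
Substitute this in (11), add $\langle y,h\rangle$ to both sides, and maximize over $U$.

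**Proof of (5).** Use the same $\tilde y$, now with $U\subset W$. By (9),
$$D_\phi(\tilde y,y')-D_\phi(y,y')=2\sum_{i\in U}y_i\,\partial_i\phi(y')\le0.$$
Two uses of (1) give
$$D_f(z',\tilde z)\le\kappa D_\phi(\tilde y,y')\le\kappa D_\phi(y,y')\le\kappa D_f(z',z).$$
Therefore, by (1) and (10),
$$2\sum_{i\in U}|y_i|v_i\le D_f(z,\tilde z)\le(\kappa-1)D_f(z',z)-2\sum_{i\in U}y_ih_i.$$
Maximizing over $U\subset W$ proves (5).

**Proof of (6) and (7).** The function $u\mapsto\phi(u^{1/q}\odot y)$ is concave. Its tangent at $u=\mathbf 1$ gives, for all $\lambda\in\mathbb R^d$,
$$\phi(\lambda\odot y)\le\phi(y)+\frac1q\sum_i(|\lambda_i|^q-1)|y_i|v_i.\tag{12}$$
Let $\hat y$ equal $0$ on $W$ and $y$ elsewhere. By (1), (9) and (12),
$$D_f(z',z)\ge D_\phi(y,y')=D_\phi(\hat y,y')+\phi(y)-\phi(\hat y)-\sum_{i\in W}y_i\,\partial_i\phi(y')\ge\frac1q\sum_{i\in W}|y_i|v_i.$$
This is (6).

Next take $\tilde y_i=y_i+6|y_i|\operatorname{sign}h_i$ on a set $U$, and $\tilde y_i=y_i$ elsewhere. Then $\tilde y=\lambda\odot y$ with $\lambda_i\in\{1,7,-5\}$. For these values and $q\ge2$,
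$$\frac{|\lambda_i|^q-1}{q}-(\lambda_i-1)\le\frac{7^q}{q}.$$
Hence (12) gives $D_\phi(\tilde y,y)\le\frac{7^q}q\sum_{i\in U}|y_i|v_i$. Substituting in (11) and maximizing over $U$ proves (7). ∎

## Appendix B. Proof of Lemma 2

Since $1/n\le\eta/20$, we have, coordinatewise,
$$|r_{t+1}-r_t|\le|m_{t+1}-m_t|\le1.05\,\eta\,r_t.\tag{13}$$
Put $u_t=\sigma m_{t,i}$ and $g_t=\operatorname{arsinh}(u_t/\rho)$, so that $u_t=\rho\sinh g_t$ and $r_{t,i}=\rho\cosh g_t$.

The derivative of $\operatorname{arsinh}(u/\rho)$ is $(\rho^2+u^2)^{-1/2}$. Between $u_t$ and $u_{t+1}$, its reciprocal lies within $(1\pm0.022)r_{t,i}$. Hence every step satisfies $|g_{t+1}-g_t|\le1.1\eta$. In particular, $|g_t|\le\Lambda$ for $t\le T$. A step that is not contrary has $u_{t+1}-u_t\le-0.95\,\eta\,r_{t,i}$, and so $g_{t+1}-g_t\le-0.9\eta$.

Define $\tilde g_t=g_t+0.4\eta t$. It increases by at most $1.5\eta$ at a contrary step and decreases by at least $0.5\eta$ at any other step. Consequently:

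(★) If $t_1<t_2$ and $\tilde g_{t_2}\ge\tilde g_{t_1}$, then at least a quarter of the steps in $[t_1,t_2)$ are contrary.

**(a)** We have $\tilde g_T-\tilde g_{T-n}\ge0.4\eta n-2\Lambda\ge0$, so (★) applies.

**(b)** Let $t_*$ maximize $\tilde g_t$ on $[T-n,T]$, and put $g_*=g_{t_*}$. From $\tilde g_{t_*}\ge\tilde g_T$ we get
$$g_*\ge g_T,\qquad T-t_*\le5\Lambda/\eta\le n/4.$$
Let $k=\lceil1/\eta\rceil$, so that $t_*-k\ge T-n$. By (★), at least $k/4$ steps in $[t_*-k,t_*)$ are contrary. It remains to check the displacement bound for each $t$ in this interval.

First, $g_t\ge g_*-1.1\eta k\ge g_*-\log4$. Also $\rho e^{-g_*}\le\rho e^{-g_T}\le2r_{T,i}$. Thus
$$u_t\ge\frac\rho8e^{g_*}-2\rho e^{-g_*}\ge\frac\rho8e^{g_*}-4r_{T,i}.$$
Second, maximality gives $u_s\le\frac\rho2e^{g_*+0.4\eta(t_*-s)}$ for $t\le s<T$. Summing the geometric series,
$$\frac1n\sum_{s=t}^{T-1}u_s\le\frac{\rho e^{g_*}}{2n}\cdot\frac{e^{0.4\eta k}}{1-e^{-0.4\eta}}\le\frac{2\rho e^{g_*}}{n\eta}\le\frac\rho8e^{g_*}.$$
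Finally, summing $x_{s+1}-x_s=m_{s+1}-m_s+m_s/n$ yields
$$\sigma(x_t-x_T)_i=u_t-u_T-\frac1n\sum_{s=t}^{T-1}u_s\ge-5r_{T,i}.\qquad∎$$

## Appendix C. Proof of Theorem 3

In both cases $\eta\le1/49$, $n\eta\ge20$ and $\gamma\le1/400$. We will use the following bound:
$$f(x+u)\le f(x)+G\rho\quad\text{if } f(x)-f_\star\le3\Delta\text{ and }\|u\|_\infty\le\rho.\tag{14}$$
It holds because $G\rho<\Delta$, so the segment from $x$ to $x+u$ cannot leave $\mathcal S$.

### C.1 The first violation

Let $\alpha=\gamma/n$, and suppose (8) first fails at $k=T\ge1$. Set
$$z=x_T,\quad H=f(z)-f_\star>\varepsilon,\quad\delta=\gamma H,\quad r=r_T,\quad P=\langle|y|,r\rangle,$$
with $y$ and $v$ as in Section 4.1. Write $D_j=D_f(x_{T-j},z)$ and $W_j=W(x_{T-j})$.

All earlier iterates, and hence their averages, have gap at most $3\Delta$. By (2), $\|m_t\|_\infty\le R$ for $t<T$. Minimality of $T$ also gives
$$f(x_{T-j})-f_\star\le(1-\alpha)^{-j}H\qquad(j\ge1).\tag{15}$$
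For $j\le n$ we have $(1-\alpha)^{-j}-1\le2\alpha j$. Since $2/n\le\eta$,
$$f(x_{T-j})-f(z)\le j\eta\delta\qquad(1\le j\le n).\tag{16}$$
Averaging (15), and using $\sum_j\omega_j(1-\alpha)^{-j}=1/(1-\gamma)$, gives
$$E:=\sum_{j\ge1}\omega_j\big(f(x_{T-j})-f(z)\big)\le2\delta.$$
By (2),
$$0\le\sum_{j\ge1}\omega_jD_j=E+\langle y,m_T\rangle\le E+P.\tag{17}$$

Define $p$ by $p_i=z_i-r_i$ if $m_{T,i}\ge0$, and $p_i=z_i+r_i$ otherwise. Then $\|p-\bar x_T\|_\infty\le\rho$. Convexity, (14) and $G\rho\le\delta$ give
$$|p-z|=r,\qquad f(p)-f(z)\le3\delta.\tag{18}$$

### C.2 Case (ii): $P\le10\delta$

Let $a=\eta r_{T-1}$. By (13), $\frac34\eta r\le a\le\frac32\eta r$. The term $y_i(x_{T-1}-z)_i$ equals $|y_i|a_i$ off $W_1$, and is at least $-|y_i|a_i$ on $W_1$. Hence (16) and (6) give
$$\eta\delta\ge\langle y,x_{T-1}-z\rangle+D_1\ge\tfrac34\eta P-\sum_i|y_i|\,[\,3\eta r_i-v_i/q\,]_+.$$
Since $7^q\kappa\le1/\eta$, inequality (7) at $z'=p$ bounds the last sum by $\frac\eta2D_f(p,z)$. By (18), $D_f(p,z)\le3\delta+P$. Thus
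$$\delta\ge\tfrac34P-\tfrac12(3\delta+P),$$
which gives $P\le10\delta$.

### C.3 Case (i): $P\le19\delta$

One step no longer suffices, so we compare $z$ with three points: $x_{T-1}$, $x_{T-M}$ and $p$. Set
$$M=\lceil800\kappa^2\rceil,\qquad\theta=\tfrac1{26},\qquad Q=\delta+P,\qquad\pi(U)=\sum_{i\in U}|y_i|r_i.$$
Note that $M\le n$ and $1.05M\eta<10^{-3}$.

If $T<M$, then (13) gives $\|x_T-x_0\|_\infty\le\rho$. By (14), $H\le\Delta+\varepsilon$. This does not violate (8), because $2(1-\alpha)^T\ge2(1-\gamma)>1$. Hence $T\ge M$.

For $1\le j\le M$, (13) and (16) now give
$$(1-\theta)r\le r_{T-j}\le(1+\theta)r,\qquad|x_{T-j}-z|\le(1+\theta)j\eta r,\qquad D_j\le2j\eta Q.$$

**Comparison with $x_{T-J}$, for $J\in\{1,M\}$.** Partition the coordinates into
$$N_J=\Big\{i:\frac{v_i}{r_i}<\frac{\theta J\eta}\kappa\Big\},\qquad F_J=\Big\{i:\frac{v_i}{r_i}\ge30\kappa J\eta\Big\},$$
and the remaining set $I_J$.

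For $j\le J$ and $i\in F_J$, we have $v_i-|(x_{T-j}-z)_i|\ge26\kappa J\eta r_i$. Applying (5) at $z'=x_{T-j}$ gives
$$\pi(W_j\cap F_J)\le\theta Q.\tag{19}$$

Now apply (4) with
$$h=x_{T-J}-z=\eta\sum_{j=1}^Jr_{T-j}\odot\operatorname{sign}\nabla f(x_{T-j}).$$
We bound its terms separately on the three sets.

- On $F_J$, use the first entry of the maximum. We have $y_ih_i\ge\eta|y_i|r_i\sum_{j\le J}(1-\theta-2\cdot\mathbf 1_{i\in W_j})$. By (19), the total is at least $J\eta\,[(1-\theta)\pi(F_J)-2\theta Q]$.
- On $I_J$, the first entry gives a total of at least $-(1+\theta)J\eta\,\pi(I_J)$.
- On $N_J$, the average of the two entries is $-\kappa|y_i|v_i$. The total is at least $-\theta J\eta\,\pi(N_J)$.

The left side of (4) is at most $J\eta\delta$ by (16). Therefore
$$\pi(F_J)\le\pi(I_J)+\tau,\qquad\tau:=\delta+3\theta Q.\tag{20}$$

**Comparison with $p$.** Let $X=\{i:v_i/r_i\ge\theta/\kappa\}$, and apply (4) at $z'=p$. Each term in $X$ is at least $-|y_i|r_i$. Each other term is at least $|y_i|(r_i-2\kappa v_i)\ge(1-2\theta)|y_i|r_i$. By (18),
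$$2\pi(X)\ge(1-2\theta)P-3\delta.\tag{21}$$

**Combining the comparisons.** The choices of $M$ and $\eta$ give
$$30\kappa\eta\le\theta M\eta/\kappa,\qquad30\kappa M\eta\le\theta/\kappa.$$
Hence $I_1$, $I_M$ and $X$ are disjoint, $X\subset F_M$, and $X\cup I_M\subset F_1$. By (20),
$$\pi(I_M)\ge\pi(X)-\tau,\qquad\pi(I_1)\ge\pi(X)+\pi(I_M)-\tau\ge2\pi(X)-2\tau.$$
Adding the weights of the three disjoint sets and using (21),
$$P\ge4\pi(X)-3\tau\ge(2-4\theta)P-9\delta-9\theta Q.$$
Thus $P\le9\delta+13\theta Q=9\delta+Q/2$, which gives $P\le19\delta$.

### C.4 The contradiction

**Suppose $T<n$.** Since (8) fails, $H>2\Delta(1-\gamma)\ge\frac32\Delta$. The indices $j\ge T$ have total weight $(1-1/n)^{T-1}\ge1/e$. Their iterates have gap $\Delta\le\frac23H$, whereas (15) allowed at least $H$. Therefore $E\le2\delta-H/(3e)$. By (17),
$$H\le3e(2\delta+P)\le63e\,\gamma H<H,$$
which is impossible.

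**Suppose $T\ge n$.** Since $\omega_j\ge1/(en)$ for $j\le n$, inequality (17) gives
$$\sum_{j=1}^nD_j\le en\,(2\delta+P).\tag{22}$$
Apply Lemma 2 to every coordinate with $y_i\ne0$, taking $\sigma=\operatorname{sign}y_i$. Step $T-j$ is then contrary exactly when $i\in W_j$.

In case (ii), sum (6) over $z'=x_{T-1},\dots,x_{T-n}$. Lemma 2(a) and (22) give
$$\frac n{4q}\langle|y|,v\rangle\le12en\delta.$$
By (3), $H\le48eq\kappa\gamma H<H$.

In case (i), sum (5) over the same points. Lemma 2(b) and (22) give
$$\frac1{4\eta}\sum_i|y_i|\,[v_i-5r_i]_+\le\frac\kappa2\cdot21en\delta.$$
Since $n\eta\ge20$,
$$\langle|y|,v\rangle\le5P+42e\kappa n\eta\delta\le120\kappa n\eta\delta.$$
By (3), $H\le120\kappa^2n\eta\gamma H<H$.

Each case is contradictory, so (8) holds for all $k$. ∎

## Appendix D. Remaining Proofs

**Corollary 4(a).** Take the largest allowed $\eta$, and set $n=\lceil C\ell/\eta\rceil$ and $\rho=\gamma\varepsilon/G$. Then
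$$1+\operatorname{arsinh}(R/\rho)=O(\ell+\log C),$$
where the constant may depend on $q$ in case (ii). The hypotheses of Theorem 3 therefore hold for a large enough $C$. The right side of (8) is at most $2\varepsilon$ once $k\ge(n/\gamma)\log(2\Delta/\varepsilon)$. Finally, $n/\gamma$ is $O(\kappa^6\ell^2)$ in case (i) and $O_q(\kappa^2\ell)$ in case (ii).

**Corollary 4(b).** In round $l=1,2,\dots$, do the following for each pair $a,b\in\{1,\dots,l\}$. Run Algorithm 1 from $x_0$ for $2^l$ steps with
$$\eta=2^{-a},\qquad n=2^{a+b+6},\qquad\rho=\exp(-2^b).$$
Evaluate $f$ at the end of each run, and keep the best point.

Let $\ell$ be as in part (b). Take the least $a$ for which $\eta$ is allowed, and take $b$ with $C\ell\le2^b<2C\ell$. For large $C$,
$$1+\operatorname{arsinh}(R/\rho)\le3\cdot2^b,\qquad\rho\le\gamma\varepsilon/G.$$
Theorem 3 applies to this pair, and its run succeeds within $K$ steps, where we may assume $K\ge n$. Round $\lceil\log_2K\rceil$ contains such a run. The total cost through that round is $O(K\log^2K)$. ∎

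**Proposition 5.** Each summand is convex, $C^1$ and sign-symmetric. The condition on $\nu_j'$ makes $t\mapsto\nu_j(t^{1/q})$ concave and nondecreasing. Moreover,
$$u\mapsto\|A_ju^{1/q}\|_{s_j}^q=\Big(\sum_i|(A_j)_{ii}|^{s_j}u_i^{s_j/q}\Big)^{q/s_j}$$
is concave because $s_j/q\le1$. Composing and summing proves $q$-concavity.

For the two profiles, $\psi_{a,b}(t)/t^{[a]_+}$ is nonincreasing. The claim follows from $\nu_{\rm T}'(t)=t\,\psi_{a,b}(t)$ and $\nu_{\rm N}'(t)=t\int_0^1\psi_{a,b}(st)\,ds$. ∎

**The example.** Extend $\nu_i$ evenly, and let $\phi(y)=\sum_i\nu_i(y_i)$. Put $y=\nabla f(x)$ and $s_i=y_i-\partial_i\Psi(x)$, so that $|s_i-y_i|\le1$. Then
$$\nabla^2f(x)=\operatorname{diag}\big(1/\psi_{a_i,b_i}(|s_i|)\big)+\nabla^2\Psi(x).$$
For $b\ge1$, the function $(1+t^b)^{1/b}$ is $1$-Lipschitz and at least $1$. Hence $1/\psi_{a_i,b_i}$ is at least $1$ and changes by a factor of at most $2$ over a unit distance. Therefore
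$$\tfrac12\nabla^2\phi(y)^{-1}\preceq\nabla^2f(x)\preceq(2+\beta)\nabla^2\phi(y)^{-1}.$$
The function $f$ is strongly convex, so $\nabla^2f^*(y)=\nabla^2f(x)^{-1}$ and $D_f(z,x)=D_{f^*}(\nabla f(x),\nabla f(z))$. Inverting the Hessian bounds and integrating gives Definition 2 with $\mu=\frac12$ and $L=2+\beta$. For invertible diagonal $A$, the same constants hold for $f(Ax)$ and $\phi(A^{-1}y)$. ∎
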